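\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\setlist[enumerate]{label=(\arabic*),ref=\arabic*}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Length two detects unique factorization in Krull domains]{Length two detects unique factorization in Krull domains, but not in general}
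\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a Krull domain, with arbitrary class group, is a unique factorization domain as soon as no element has two distinct factorizations of length two. The same criterion holds for Noetherian domains that are semilocal or have module-finite integral closure. For atomic domains in general, no bounded length suffices: for each $n \ge 2$, we construct an almost Dedekind finite factorization domain that is not factorial and in which every product of at most $n$ atoms factors uniquely. This settles the existence problem for quasi-$n$-factorial domains, which goes back to Anderson, Chapman, Halter-Koch, and Zafrullah (1998), both in general and for Krull domains. The main step uses a vertex of a polyhedron to find many divisors of least weight in a single class, and then exchanges parts between two of them.
\end{abstract}

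\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

We write $\nn$ for the positive integers and $\nn_0$ for the nonnegative integers. A \emph{domain} is a commutative integral domain, and every monoid below is commutative and cancellative.
\smallskip

Let $n \ge 2$. An atomic monoid or domain is \emph{quasi-$n$-factorial} if no element has two distinct factorizations of length $n$, and it is \emph{length-factorial} if this holds for every $n$. The weakest of these conditions is quasi-$2$-factoriality. It fails exactly when there is an equality $ab = cd$ between atoms in which $a$ is an associate of neither $c$ nor $d$. The textbook equality $2 \cdot 3 = (1 + \sqrt{-5})(1 - \sqrt{-5})$ in $\zz[\sqrt{-5}]$ is of this kind. Our subject is whether a failure of unique factorization can always be seen in such an equality. The terminology is reviewed in Section~\ref{sec:background}.
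\smallskip

Quasi-$n$-factoriality was introduced by Anderson, Chapman, Halter-Koch, and Zafrullah in their 1998 paper \emph{Criteria for unique factorization in integral domains}~\cite{ACHZ98}. They gave quasi-$n$-factorial monoids that are not factorial. They also proved that the condition forces factoriality for Krull domains with finite class group, for orders in number fields, and for generalized Cohen--Kaplansky domains. They examined what a nonfactorial Krull or Dedekind example would have to look like, but its existence was left undecided; see the account in~\cite{CC25}.
\smallskip

In 2011, Coykendall and Smith~\cite{CS11} proved that uniqueness at all lengths together is enough: every length-factorial domain is a unique factorization domain (UFD). Length-factoriality has since been studied in monoids and domains by Chapman, Coykendall, Gotti, and Smith~\cite{CCGS21}, in Krull monoids by Geroldinger and Zhong~\cite{GZ21}, and in semidomains by Bu, Vulakh, and Zhao~\cite{BVZ23}. Most recently, Gotti, Graia, and Panse~\cite{GGP26} showed that $\nn_0$ and the UFDs are the only semidomains whose additive and multiplicative monoids are both length-factorial.
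\smallskip

These results leave open whether a single length suffices. Chapman and Coykendall close~\cite{CC25} by asking whether there is an atomic domain that is quasi-$n$-factorial for some $n \ge 2$ and is not factorial. The case $n = 2$, to which this reduces, is~\cite[Question 5.1]{GGP26}. Our first theorem shows that there is no such domain in the classes most often studied in factorization theory.

\begin{theorem}[The length-two criterion]\label{thm:criterion}
Let $n \ge 2$, and let $R$ be one of the following.
\begin{enumerate}
    \item\label{item:krull} A Krull domain.
    \item\label{item:finite} A Noetherian domain whose integral closure is a finitely generated $R$-module.
    \item\label{item:semilocal} A Noetherian domain with finitely many maximal ideals.
\end{enumerate}
Then $R$ is quasi-$n$-factorial if and only if it is a UFD.
\end{theorem}

The theorem covers all Dedekind domains, all Noetherian local domains, and all excellent domains, and so all domains finitely generated over $\zz$ or over a field. Nothing is assumed about the class group or about which classes contain prime ideals. The main step is the following more precise statement for Krull domains.

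\begin{theorem}[Relations through a prescribed prime]\label{thm:prime}
Let $R$ be a Krull domain, let $P$ be a nonprincipal prime ideal of height one, and let $\cY$ be a finite set of height-one primes different from $P$. There are atoms $a, c \in P$ and $b, d \notin P$, none of them in a member of $\cY$, such that $ab = cd$ and $a$ is not an associate of $c$.
\end{theorem}

In general, however, the answer to the problem of Chapman and Coykendall is affirmative, and the answer to~\cite[Question 5.1]{GGP26} is negative. Recall that a domain is \emph{almost Dedekind} if its localization at each maximal ideal is a discrete valuation ring (DVR).

\begin{theorem}[Uniqueness up to a prescribed length]\label{thm:example}
For every $n \ge 2$, there is an almost Dedekind finite factorization domain in which every product of at most $n$ atoms has exactly one factorization, while some element has two distinct factorizations of length $n + 1$.
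\end{theorem}

An almost Dedekind domain is Dedekind exactly when each nonzero element lies in only finitely many maximal ideals. So this one finiteness condition separates Theorem~\ref{thm:criterion} from Theorem~\ref{thm:example}. We do not decide whether Theorem~\ref{thm:criterion} extends to every Noetherian domain; see Question~\ref{question:noetherian}.
\smallskip

Section~\ref{sec:background} fixes the terminology and records what we need about Mori domains and polyhedra. Section~\ref{sec:exchange} contains the exchange argument, which concerns only monoids of divisors. In Section~\ref{sec:criterion}, we deduce Theorem~\ref{thm:prime}, treat the primes at which the domain is not a DVR, and prove Theorem~\ref{thm:criterion}. Theorem~\ref{thm:example} is proved in Section~\ref{sec:example}. Section~\ref{sec:questions} gives some consequences and states the remaining question.

%%%%%%%%%%%%%%%%%%%%%%
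\bigskip
\section{Background}\label{sec:background}

General references for this section are~\cite{GH06} for factorization theory and Krull domains, and~\cite{vB00} for Mori domains.

\medskip
\subsection{Monoids and Factorizations}

An \emph{atom} of a monoid is a nonunit that is not a product of two nonunits, and the monoid is \emph{atomic} if its nonunits are products of atoms. Two \emph{factorizations} into atoms are regarded as equal when they agree up to order and associates. The number of atoms in a factorization is its \emph{length}. For a domain $R$, these terms refer to the monoid $R^* := R \setminus \{0\}$, whose group of units is $R^\times$.
\smallskip

Multiplying two distinct factorizations of length two by the $(n-2)$th power of an atom gives two distinct factorizations of length $n$. Hence quasi-$n$-factoriality implies quasi-$2$-factoriality for every $n \ge 2$.
\smallskip

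A \emph{finite factorization domain} is an atomic domain in which each nonzero element has only finitely many factorizations. An atomic domain has this property if and only if each nonzero element is divisible by only finitely many atoms, up to associates~\cite[Theorem 5.1]{AAZ90}. Every Krull domain is a finite factorization domain.

\medskip
\subsection{Mori Domains}

Let $R$ be a domain with fraction field $K$. For nonzero fractional ideals $J$ and $J'$, put $(J : J') := \{x \in K : xJ' \subseteq J\}$ and $J^{-1} := (R : J)$. The fractional ideal $J$ is \emph{divisorial} if it is an intersection of principal fractional ideals, or equivalently if $(J^{-1})^{-1} = J$. The domain $R$ is a \emph{Mori domain} if its divisorial ideals satisfy the ascending chain condition. Noetherian domains and Krull domains are Mori domains. A Mori domain satisfies the ascending chain condition on principal ideals (ACCP), so it is atomic.
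\smallskip

For a Mori domain $R$, let $\cX(R)$ be the set of ideals that are maximal among the proper divisorial ideals. Every proper divisorial ideal, and hence every nonzero nonunit, lies in a member of $\cX(R)$. We use the following standard facts; see~\cite{vB00} and~\cite{BG87}.
\begin{enumerate}[label=(M\arabic*),ref=M\arabic*]
    \item\label{M1} The members of $\cX(R)$ are prime, each nonzero element of $R$ lies in only finitely many of them, and $R = \bigcap_{P \in \cX(R)} R_P$.
    \item\label{M2} Every localization of $R$ is a Mori domain.
\end{enumerate}
If $R$ is a Krull domain then $\cX(R)$ is its set of height-one primes. A member $P$ of $\cX(R)$ is \emph{strong} if $P^{-1} = (P : P)$. The next lemma is also well known, and we give the short proofs.

\begin{lemma}\label{lem:mori}
Let $R$ be a Mori domain, and let $P \in \cX(R)$.
\begin{enumerate}
    \item\label{item:denominator} We have $P^{-1} \supsetneq R$, and $\{r \in R : r\theta \in R\} = P$ for each $\theta \in P^{-1} \setminus R$.
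    \item\label{item:dvr} If $P$ is not strong then $R_P$ is a DVR. This applies whenever $P$ is principal.
    \item\label{item:strong} If $P$ is strong then the ring $P^{-1}$ is a Mori domain.
    \item\label{item:locus} If $P$ is strong and $R[1/f]$ is a Krull domain for some $f \in R^*$ then $f \in P$.
    \item\label{item:ufd} If every member of $\cX(R)$ is principal then $R$ is a UFD.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{item:denominator}) The first assertion holds because $(P^{-1})^{-1} = P \ne R$. The second holds because $R \cap \theta^{-1}R$ is a proper divisorial ideal containing $P$.
\smallskip

(\ref{item:dvr}) Choose $y \in P$ and $\theta \in P^{-1}$ with $y\theta \notin P$. Each $z \in P$ equals $y(z\theta)/(y\theta)$, so $PR_P = yR_P$. Since $R_P$ is atomic by~(\ref{M2}), it is a DVR. If $P$ is principal then $(P : P) = R \ne P^{-1}$.
\smallskip

(\ref{item:strong}) Put $T := P^{-1}$, and fix a nonzero $y \in P$. A divisorial ideal $J$ of $T$ is an intersection of sets $xT$, each of which is a divisorial fractional ideal of $R$. Thus, $yJ$ is a divisorial ideal of $R$, and the chain condition passes from $R$ to $T$.
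\smallskip

(\ref{item:locus}) Take $\theta \in P^{-1} \setminus R$. Since $\theta^k P \subseteq R$ for every $k \in \nn$, the element $\theta$ is almost integral over $R$. Krull domains are completely integrally closed, so $\theta \in R[1/f]$. By~(\ref{item:denominator}), some power of $f$ lies in $P$.
\smallskip

(\ref{item:ufd}) Each atom lies in a principal prime ideal and is therefore a prime element.
\end{proof}

When $P \in \cX(R)$ is not strong, we write $v_P$ for the normalized valuation of $R_P$.

\medskip
\subsection{Lattices and Polyhedra}

For a set $I$, let $\zz^{(I)}$ be the free abelian group with basis $(e_p)_{p \in I}$, ordered coordinatewise, and let $\nn_0^{(I)}$ be its submonoid of nonnegative vectors. We write $h_p$ for the $p$-coordinate of a vector $h$ and $\supp(h)$ for its support. Given a subgroup $L \subseteq \zz^{(I)}$, put
\[
    H_L := L \cap \nn_0^{(I)}.
\]
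This additive monoid is atomic, and $0$ is its only unit. We say that $L$ has the \emph{approximation property} if, for every $p \in I$ and every finite $F \subseteq I \setminus \{p\}$, some $h \in H_L$ satisfies $h_p = 1$ and $h_q = 0$ for all $q \in F$. The model is the group of principal divisors of a Krull domain.
\smallskip

We need two classical facts about $\rr^m$. By Dickson's lemma, a subset of $\nn_0^m$ has finitely many minimal elements. Also, if finitely many linear inequalities define a nonempty subset of $\rr^m$ containing no line then this subset has a \emph{vertex}, that is, a point at which $m$ linearly independent defining inequalities become equalities~\cite[Section 8.5]{aS86}.

%%%%%%%%%%%%%%%%%%%%%%
\bigskip
\section{The Exchange Argument}\label{sec:exchange}

This section is devoted to the following statement about monoids.

\begin{theorem}[Exchange theorem]\label{thm:exchange}
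Let $L \subseteq \zz^{(I)}$ be a subgroup with the approximation property, and let $p \in I$ satisfy $e_p \notin L$. There are atoms $u, u', v, v'$ of $H_L$ such that
\[
    u + v' = u' + v, \qquad u \ne u', \qquad u_p = u'_p = 1, \qquad v_p = v'_p = 0.
\]
\end{theorem}

The obvious way to look for such a relation is to replace part of an atom by another vector in the same class modulo $L$. The difficulty is that the result need not be an atom. We avoid it by working with vectors of least weight in their class, for a weight chosen so that there are many of them.

\medskip
\subsection{Preliminary Lemmas}

The first lemma supplies the weight.

\begin{lemma}[A weight with many minimizers]\label{lem:vertex}
Let $m \in \nn$, and let $Y \subseteq \nn_0^m \setminus \{0\}$ contain a positive multiple of each standard basis vector. There is $t \in \rr_{>0}^m$ such that $\langle t, y \rangle \ge 1$ for all $y \in Y$, with equality for at least $m$ distinct elements $y$.
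\end{lemma}

\begin{proof}
The set $Y_0$ of minimal elements of $Y$ is finite. Since $0 \notin Y$, it also contains a positive multiple of each standard basis vector. Hence the polyhedron
\[
    W := \{t \in \rr^m : \langle t, y \rangle \ge 1 \text{ for all } y \in Y_0\}
\]
lies in $\rr_{>0}^m$ and contains no line. It contains $(1, \ldots, 1)$, so it has a vertex $t$. Then $\langle t, y \rangle = 1$ for $m$ linearly independent vectors $y \in Y_0$. As $t$ is positive, the inequality extends from $Y_0$ to $Y$.
\end{proof}

The second lemma moves $e_p$ within its class.

\begin{lemma}\label{lem:move}
If $L$ has the approximation property and $p \in I$ then there is $A \in \nn_0^{(I)}$ with $A_p = 0$ and $A - e_p \in L$.
\end{lemma}

\begin{proof}
Choose $D \in \nn_0^{(I)}$ with $D_p = 0$ and $e_p + D \in L$. For each $q \in \supp(D)$, choose $h^{(q)} \in H_L$ with $q$-coordinate $1$ and $p$-coordinate $0$. Put $h := \sum_q D_q h^{(q)}$. Then $h \ge D$ and $h_p = 0$, so $A := h - D$ has the required properties.
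\end{proof}

\medskip
\subsection{Completion of the Exchange Argument}

We now combine the two lemmas with the pigeonhole principle.

\begin{proof}[Proof of Theorem~\ref{thm:exchange}]
Fix $A$ as in Lemma~\ref{lem:move}. It is nonzero because $e_p \notin L$. A \emph{partition} of $A$ is a multiset of nonzero elements of $\nn_0^{(I)}$ with sum $A$. There are finitely many partitions of $A$, and we fix an integer $m$ larger than their number.

Using the approximation property $m$ times, choose $E_1, \ldots, E_m \in \nn_0^{(I)}$ with $e_p + E_j \in L$ whose supports $S_1, \ldots, S_m$ are disjoint from one another and from $\{p\} \cup \supp(A)$. Each $E_j$ is nonzero because $e_p \notin L$. Put $S := S_1 \cup \cdots \cup S_m$ and
\[
    \cD := \{D \in \nn_0^{(I)} : \supp(D) \subseteq S \text{ and } e_p + D \in L\}.
\]
For $D \in \zz^{(I)}$, let $\sigma(D) \in \zz^m$ be the vector with $j$th coordinate $\sum_{q \in S_j} D_q$. The set $\sigma(\cD)$ does not contain $0$, and $\sigma(E_j)$ is a positive multiple of the $j$th standard basis vector. Let $t$ be given by Lemma~\ref{lem:vertex} for $Y = \sigma(\cD)$, and put $w(D) := \langle t, \sigma(D) \rangle$. The function $w$ is additive, it is positive on the nonzero vectors of $\nn_0^{(I)}$ supported in $S$, and $w \ge 1$ on $\cD$. Call $D \in \cD$ \emph{light} if $w(D) = 1$. There are at least $m$ light vectors.

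\begin{claim}\label{claim:light}
If $D$ is light then no nonzero $h \in H_L$ satisfies $h \le D$, and $e_p + D$ is an atom of $H_L$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:light}]
For such an $h$, the vector $D - h$ would belong to $\cD$ and have weight less than $1$. If $e_p + D$ were a sum of two nonzero elements of $H_L$ then one of them would have $p$-coordinate $0$ and would be such an $h$.
\end{proof}

\begin{claim}\label{claim:exchange}
There are a light vector $D$ and distinct atoms $v, v'$ of $H_L$ such that $v_p = v'_p = 0$ and $D + v' - v$ is light.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:exchange}]
For each light $D$, the vector $A + D = (A - e_p) + (e_p + D)$ belongs to $H_L$. Fix a factorization of it into atoms, say
\[
    A + D = (A_1 + D_1) + \cdots + (A_k + D_k),
\]
where each $A_i$ is supported in $\supp(A)$ and each $D_i$ is supported in $S$. By Claim~\ref{claim:light}, every $A_i$ is nonzero. Thus, $A_1, \ldots, A_k$ form a partition of $A$.

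By the choice of $m$, two distinct light vectors $D$ and $D'$ give the same partition. We may therefore index the factorization of $A + D'$ as
\[
    A + D' = (A_1 + D'_1) + \cdots + (A_k + D'_k).
\]
Since $D \ne D'$, we may assume that $D_1 \ne D'_1$. Put $v := A_1 + D_1$ and $v' := A_1 + D'_1$. These are distinct atoms with $p$-coordinate $0$, and $\delta := v' - v = D'_1 - D_1$ belongs to $L$. The vectors
\[
    D + \delta = D'_1 + D_2 + \cdots + D_k \quad \text{and} \quad D' - \delta = D_1 + D'_2 + \cdots + D'_k
\]
are nonnegative and supported in $S$, so both belong to $\cD$. Their weights are at least $1$ and add up to $w(D) + w(D') = 2$. Hence both are light.
\end{proof}

With $D, v, v'$ as in Claim~\ref{claim:exchange}, put $u := e_p + D$ and $u' := u + v' - v$. Both are atoms by Claim~\ref{claim:light}. They are distinct, they have $p$-coordinate $1$, and $u + v' = u' + v$.
\end{proof}

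%%%%%%%%%%%%%%%%%%%%%%
\bigskip
\section{From the Exchange Argument to the Length-Two Criterion}\label{sec:criterion}

A Mori domain that is not a UFD has a nonprincipal maximal divisorial ideal. We treat such an ideal by the exchange theorem when it is not strong, and by a direct argument when it is strong.

\medskip
\subsection{Primes That Are Not Strong}

The next proposition transfers Theorem~\ref{thm:exchange} to domains.

\begin{prop}\label{prop:discrete}
Let $R$ be a Mori domain, and let $\cY$ be a finite subset of $\cX(R)$ that contains all the strong members. Suppose that $P \in \cX(R) \setminus \cY$ is not principal. There are atoms $a, c \in P$ and $b, d \notin P$, none of them in a member of $\cY$, such that $ab = cd$ and $a$ is not an associate of $c$.
\end{prop}

\begin{proof}
Put $I := \cX(R) \setminus \cY$, and let $U$ be the group of nonzero elements of the fraction field that are units of $R_Q$ for every $Q \in \cY$. By~(\ref{M1}) and Lemma~\ref{lem:mori}(\ref{item:dvr}), there is a homomorphism
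\[
    \dv \colon U \to \zz^{(I)}, \qquad \dv(x) := (v_Q(x))_{Q \in I}.
\]
Let $L$ be its image. By~(\ref{M1}), an element $x \in U$ belongs to $R$ exactly when $\dv(x) \ge 0$, and to $R^\times$ exactly when $\dv(x) = 0$. Every divisor in $R$ of an element of $R \cap U$ belongs to $U$. Consequently, $x \in U$ is an atom of $R$ if and only if $\dv(x)$ is an atom of $H_L$.

Let $Q \in I$, and let $F \subseteq I \setminus \{Q\}$ be finite. The ideal $Q$ is not contained in $Q^2R_Q \cap R$ or in any of the primes in $F \cup \cY$. Prime avoidance, which allows one nonprime ideal, gives $x \in Q$ outside all these ideals. Then $x \in R \cap U$, and $\dv(x)$ has coordinate $1$ at $Q$ and vanishes on $F$. Thus, $L$ has the approximation property.

If $\dv(x) = e_P$ for some $x \in U$ then $x \in P$, and~(\ref{M1}) gives $y/x \in R$ for every $y \in P$. This would make $P$ principal, so $e_P \notin L$. Let $u, u', v, v'$ be given by Theorem~\ref{thm:exchange}. Choose $a, c, d \in U$ with images $u, u', v$, respectively, and put $b := cd/a$. Then $\dv(b) = v'$, and these four elements are as required.
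\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
By Lemma~\ref{lem:mori}(\ref{item:locus}) with $f = 1$, no height-one prime of a Krull domain is strong. Hence Proposition~\ref{prop:discrete} applies.
\end{proof}

\medskip
\subsection{Strong Primes}

A strong prime $P$ is stable under multiplication by the elements of $P^{-1}$. We use this to produce three atoms in geometric progression. For generalized Cohen--Kaplansky domains, a relation of this shape was obtained in~\cite[Theorem 4.6]{ACHZ98}.

\begin{prop}\label{prop:strong}
Let $R$ be a Mori domain, and let $P \in \cX(R)$ be strong. Suppose that $P$ belongs to a finite set $\cY$ of pairwise incomparable prime ideals such that each member of $\cX(R)$ is principal or is contained in a member of $\cY$. Then there are atoms $a, b, c$ with $a^2 = bc$ such that $a$ is not an associate of $b$. In particular, $R$ is not quasi-$2$-factorial.
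\end{prop}

\begin{proof}
Let $\cZ$ be the set of members of $\cX(R)$ that are contained in no member of $\cY$. Each $Q \in \cZ$ has a generator $\pi_Q$, which lies in no member of $\cY$ and in no other member of $\cX(R)$. Put $\cY' := (\cY \setminus \{P\}) \cup \cZ$, and let $\Sigma$ be the set of nonzero elements of $P$ that lie in no member of $\cY'$.

The set $\Sigma$ is nonempty. Indeed, choose a nonzero $y \in P$ outside the other members of $\cY$, and divide it by $\prod_{Q \in \cZ} \pi_Q^{v_Q(y)}$. Moreover, every nonunit divisor of an element of $\Sigma$ belongs to $\Sigma$. Such a divisor lies in a member of $\cX(R) \setminus \cZ$, hence in a member of $\cY$, and this member can only be $P$.

Let $T := P^{-1} = (P : P)$. Since $P$ is an ideal of $T$ disjoint from the multiplicative set $R \setminus P$, there is a prime $N_P$ of $T$ with $N_P \cap R = P$. No $Q \in \cY'$ contains $P$, so $T \subseteq R_Q$ for each such $Q$. For $Q \in \cY \setminus \{P\}$, put $N_Q := QR_Q \cap T$, a prime of $T$ with $N_Q \cap R = Q$.

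We construct $\theta \in T \setminus R$ such that $\theta \notin N_P$ and $\theta$ is a unit of $R_Q$ for all $Q \in \cY'$. Start with any $\theta_0 \in T \setminus R$. By incomparability and prime avoidance, there is $r \in R$ such that, for $Q \in \cY$, we have $r \in Q$ if and only if $\theta_0 \notin N_Q$. Then $\theta_1 := \theta_0 + r$ belongs to $T \setminus R$ and to no $N_Q$ with $Q \in \cY$. Put
\[
    g := \prod_{Q \in \cZ} \pi_Q^{v_Q(\theta_1)} \in R \quad \text{and} \quad \theta := \theta_1/g.
\]
The element $\theta$ is a unit of $R_Q$ for $Q \in \cZ$, and $g$ is a unit of $R_Q$ for every other $Q \in \cX(R)$. Hence~(\ref{M1}) gives $\theta P \subseteq R$, that is, $\theta \in T$. Since $\theta_1 = g\theta$, the element $\theta$ lies neither in $R$ nor in any $N_Q$ with $Q \in \cY$. So $\theta$ has the stated properties, and it follows that $\theta\Sigma \subseteq \Sigma$.

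The localization $T' := T_{N_P}$ satisfies the ACCP by Lemma~\ref{lem:mori}(\ref{item:strong}) and~(\ref{M2}). Choose $x \in \Sigma$ such that $xT'$ is maximal among the ideals of $T'$ generated by an element of $\Sigma$. Suppose that $\theta^k x = yz$ for some $k \in \nn_0$ and nonunits $y, z \in R$. Then $y, z \in \Sigma \subseteq N_P$. As $\theta$ is a unit of $T'$, we get $xT' = yzT' \subsetneq yT'$, against the choice of $x$. Thus, $x$, $\theta x$, and $\theta^2 x$ are atoms. They satisfy $(\theta x)^2 = x(\theta^2 x)$, and $\theta x$ is not an associate of $x$ because $\theta \notin R$.
\end{proof}

The two propositions yield a common generalization of the first two cases of Theorem~\ref{thm:criterion}.

\begin{theorem}\label{thm:mori}
Let $R$ be a Mori domain such that $R[1/f]$ is a Krull domain for some $f \in R^*$. If $R$ is quasi-$2$-factorial then it is a UFD.
\end{theorem}

\begin{proof}
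The set $\cY$ of strong members of $\cX(R)$ is finite by Lemma~\ref{lem:mori}(\ref{item:locus}) and~(\ref{M1}). By Proposition~\ref{prop:discrete}, every member of $\cX(R) \setminus \cY$ is principal. Proposition~\ref{prop:strong} then shows that $\cY$ is empty, and Lemma~\ref{lem:mori}(\ref{item:ufd}) applies.
\end{proof}

\medskip
\subsection{Semilocal Domains}

In a semilocal domain, relations of length two can be obtained by perturbing an atom. The relation below is an instance of the identity $(p + x)(p + y) = p(p + x + y + z)$ for $xy = pz$, which is discussed in~\cite[Section 5.1]{GGP26}. The problem raised there is to make all the factors atoms. We do so by minimizing a sum of valuations.

\begin{prop}\label{prop:semilocal}
A quasi-$2$-factorial Noetherian domain with finitely many maximal ideals is a UFD.
\end{prop}

\begin{proof}
Suppose that such a domain $R$ is not a UFD, and let $\mathfrak{m}_1, \ldots, \mathfrak{m}_\ell$ be its maximal ideals. By Proposition~\ref{prop:strong} with $\cY = \{\mathfrak{m}_1, \ldots, \mathfrak{m}_\ell\}$, no $\mathfrak{m}_i$ is a strong member of $\cX(R)$. So if $\mathfrak{m}_i \in \cX(R)$ then $\mathfrak{m}_i\mathfrak{m}_i^{-1} = R$, and $\mathfrak{m}_i$ is principal because invertible ideals of a semilocal domain are principal. Therefore no nonprincipal member of $\cX(R)$ is a maximal ideal, and none contains $J := \mathfrak{m}_1 \cap \cdots \cap \mathfrak{m}_\ell$.

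Since $R$ is Noetherian, for each $i$ there is a discrete valuation $\nu_i$ of its fraction field that is nonnegative on $R$ and has center $\mathfrak{m}_i$~\cite[Theorem 6.3.3]{HS06}. Put $\nu := \nu_1 + \cdots + \nu_\ell$. This function is positive on the nonzero nonunits of $R$. Let $\Omega$ be the set of nonzero elements that lie in a nonprincipal member of $\cX(R)$. It is nonempty by Lemma~\ref{lem:mori}(\ref{item:ufd}), and we choose $x \in \Omega$ with $\nu(x)$ minimal.

Every $z \in \Omega$ with $\nu(z) = \nu(x)$ is an atom, because one factor in any decomposition of $z$ belongs to $\Omega$. Moreover, such a $z$ lies in no principal member of $\cX(R)$. Otherwise it would generate that member, which would then be properly contained in a nonprincipal one.

Fix $P \in \cX(R)$ containing $x$. Choose $\varepsilon \in P^{-1} \setminus R$ and $y \in P \setminus xR$. By prime avoidance, choose $s \in J$ outside the finitely many members of $\cX(R)$ that contain $x$. For large $k \in \nn$, the elements
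\[
    \alpha := 1 + s^k\varepsilon \quad \text{and} \quad \beta := 1 + s^k y/x
\]
satisfy $\nu_i(\alpha) = \nu_i(\beta) = 0$ for every $i$. Lemma~\ref{lem:mori}(\ref{item:denominator}) gives $\alpha \in P^{-1} \setminus R$. Also, $y/x \notin R_Q$ for some $Q \in \cX(R)$. This $Q$ contains $x$, so $s \notin Q$ and $\beta \notin R$.

Let $z \in \{x, \beta x\}$. Then $z \in P$ and $\nu(z) = \nu(x)$, so $z$ is an atom. The divisorial ideal $zP^{-1}$ is proper, since $zP^{-1} = R$ would give $P = zR$. Hence it is contained in some $Q \in \cX(R)$. This $Q$ contains $z$, so it is not principal, and it contains $\alpha z$. Thus, $\alpha z \in \Omega$ and $\nu(\alpha z) = \nu(x)$, which makes $\alpha z$ an atom. All four factors in
\[
    (\alpha x)(\beta x) = x(\alpha\beta x)
\]
are therefore atoms. Neither factor on the left is an associate of $x$, a contradiction.
\end{proof}

We can now assemble the proof of the criterion.

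\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
A UFD is quasi-$n$-factorial. Conversely, suppose that $R$ is quasi-$n$-factorial, and hence quasi-$2$-factorial. In case~(\ref{item:krull}), apply Theorem~\ref{thm:mori} with $f = 1$. In case~(\ref{item:finite}), choose $f \in R^*$ with $f\overline{R} \subseteq R$, where $\overline{R}$ is the integral closure. Then $R[1/f] = \overline{R}[1/f]$ is Noetherian and integrally closed, so it is a Krull domain and Theorem~\ref{thm:mori} applies again. Case~(\ref{item:semilocal}) is Proposition~\ref{prop:semilocal}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\bigskip
\section{Quasi-Factorial Almost Dedekind Domains}\label{sec:example}

We obtain the domain in Theorem~\ref{thm:example} as the union of a chain built from two kinds of extensions. The first breaks an unwanted atom into $n + 1$ new ones. Adjoining $X$ and $r/X$ to make $r$ reducible is a device of Roitman~\cite{mR93}, and Coykendall and Mammenga~\cite{CM11} used such extensions to prescribe the atoms of a domain. The second extension makes two elements comaximal by inverting a linear polynomial, an idea used by Claborn~\cite{lC66} to pass from Krull domains to Dedekind domains. Our task is to interleave them while keeping control of all short products.

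\medskip
\subsection{Two Extensions}

Let $R \subseteq R'$ be integrally closed Noetherian domains, and let $K$ be the fraction field of $R$. We call the extension \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}[label=(A\arabic*),ref=A\arabic*]
    \item\label{A1} $R' \cap K = R$.
    \item\label{A2} If $P'$ is a height-one prime of $R'$ and $P := P' \cap R$ is nonzero then $P$ has height one and $PR'_{P'} = P'R'_{P'}$.
\end{enumerate}
By~(\ref{A1}), divisibility between elements of $R$ is the same in both rings. Condition~(\ref{A2}) holds at $P'$ whenever $R'_{P'}$ is a localization of a polynomial ring $B$ over $R$. Indeed, $R'_{P'} = B_{\mathfrak{q}}$ for a height-one prime $\mathfrak{q}$, and $\mathfrak{q}$ contains the nonzero prime $PB$, so $\mathfrak{q} = PB$.

\begin{lemma}[Splitting an element]\label{lem:split}
Let $R$ be an integrally closed Noetherian domain, let $r \in R^*$ be a nonunit, and let $m \ge 2$. Take indeterminates $X_1, \ldots, X_{m-1}$, and put
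\[
    X_m := r/(X_1 \cdots X_{m-1}) \quad \text{and} \quad R' := R[X_1, \ldots, X_m].
\]
Let $\Gamma$ be the set of vectors in $\nn_0^m$ with at least one zero coordinate, and write $X^\gamma := X_1^{\gamma_1} \cdots X_m^{\gamma_m}$.
\begin{enumerate}
    \item\label{item:split-admissible} The extension $R \subseteq R'$ is admissible.
    \item\label{item:split-divisors} Let $\gamma \in \Gamma$, and let $c \in R^*$ be not divisible by $r$. If $cX^\gamma = yz$ with $y, z \in R'$ then $y = c'X^{\gamma'}$ and $z = c''X^{\gamma''}$, where $c = c'c''$ in $R$ and $\gamma = \gamma' + \gamma''$ in $\nn_0^m$.
    \item\label{item:split-atoms} Each $X_j$ is an atom of $R'$ and is not an associate of an element of $R$. Each atom of $R$ that is not divisible by $r$ is an atom of $R'$.
    \item\label{item:split-new} An atom of $R'$ dividing an element $c \in R^*$ is an atom of $R$ or an associate of some $X_j$, and the second case occurs only if $r$ divides $c$.
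\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{item:split-admissible}) For each $j$, the elements $X_i$ with $i \ne j$ are algebraically independent over $K$, and
\[
    X^\gamma = r^{\gamma_j} \prod_{i \ne j} X_i^{\gamma_i - \gamma_j}.
\]
The map $\gamma \mapsto (\gamma_i - \gamma_j)_{i \ne j}$ is a bijection from $\Gamma$ to $\zz^{m-1}$. Hence the elements $X^\gamma$ with $\gamma \in \Gamma$ form a $K$-basis of $\Lambda := K[X_1^{\pm 1}, \ldots, X_{m-1}^{\pm 1}]$, and $R' = \bigoplus_{\gamma \in \Gamma} RX^\gamma$. This gives~(\ref{A1}). The localization $B_j := R'[X_i^{-1} : i \ne j]$ is the Laurent polynomial ring over $R$ in the $X_i$ with $i \ne j$, so
\[
    B_j = \bigoplus_{\gamma \in \Gamma} r^{-\gamma_j} R X^\gamma.
\]
Each $\gamma \in \Gamma$ has a zero coordinate, and therefore $R' = B_1 \cap \cdots \cap B_m$. In particular, the Noetherian domain $R'$ is integrally closed.

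Let $P'$ be a height-one prime of $R'$. Localization commutes with finite intersections, so $R'_{P'}$ is the intersection of the rings $R'_{P'}[X_i^{-1} : i \ne j]$. Each of these is either the DVR $R'_{P'}$ or its fraction field, so one of them is $R'_{P'}$. Thus, $R'_{P'}$ is a localization of some $B_j$, which gives~(\ref{A2}).
\smallskip

(\ref{item:split-divisors}) The elements $y$ and $z$ are units of $\Lambda$, so $y = c'X^{\gamma'}$ and $z = c''X^{\gamma''}$ with $\gamma', \gamma'' \in \Gamma$ and $c', c'' \in R^*$. Let $k$ be the least coordinate of $\gamma' + \gamma''$. Expressing $yz$ in our basis gives $c = c'c''r^k$ and $\gamma = \gamma' + \gamma'' - (k, \ldots, k)$. Since $r$ does not divide $c$, we have $k = 0$.
\smallskip

(\ref{item:split-atoms}) Applying~(\ref{item:split-divisors}) to the element $1$ shows that $R$ and $R'$ have the same units. The assertions now follow by applying~(\ref{item:split-divisors}) to $X_j$ and to the given atom of $R$.
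\smallskip

(\ref{item:split-new}) Such an atom is a unit of $\Lambda$, so it equals $c'X^{\gamma'}$ with $c' \in R^*$ and $\gamma' \in \Gamma$. If $\gamma' = 0$ then it is an atom of $R$. Otherwise it is divisible by some $X_j$, and hence is an associate of $X_j$. In that case $r$ divides $c$ by~(\ref{item:split-divisors}).
\end{proof}

Call two nonzero elements of a Krull domain \emph{coprime} if no height-one prime contains both.

\begin{lemma}[Making a pair comaximal]\label{lem:comaximal}
Let $R$ be an integrally closed Noetherian domain, let $a, b \in R^*$ be coprime, and put $R' := R[t, (at + b)^{-1}]$ for an indeterminate $t$. Then $R \subseteq R'$ is admissible and $aR' + bR' = R'$. Every divisor in $R'$ of an element of $R^*$ is an associate of an element of $R$. Consequently, an element of $R$ is an atom of $R'$ exactly when it is an atom of $R$, and each element of $R^*$ has the same factorizations in both rings.
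\end{lemma}

\begin{proof}
Put $g := at + b$. As a localization of $R[t]$, the ring $R'$ is Noetherian and integrally closed and satisfies~(\ref{A2}). The ideal $aR' + bR'$ contains the unit $g$. If $\lambda \in R' \cap K$ then $\lambda g^k \in R[t]$ for some $k \in \nn$, so $\lambda a^k, \lambda b^k \in R$. By coprimality, $\lambda \in R_P$ for every height-one prime $P$, which proves~(\ref{A1}).

A divisor in $R'$ of an element of $R^*$ is a unit of $K[t, g^{-1}]$. It therefore equals $\lambda g^k$ with $k \in \zz$ and $\lambda \in R' \cap K = R$. The last assertions follow from this and~(\ref{A1}).
\end{proof}

\medskip
\subsection{Rigid Pairs}

Fix $n \ge 2$, and put $m := n + 1$. A \emph{rigid pair} $(R, \cP)$ consists of a countable integrally closed Noetherian domain $R$ and a set $\cP$ of atoms of $R$ with the following property: every product of at most $n$ members of $\cP$, with repetitions allowed, has exactly one factorization in $R$. The extension in Lemma~\ref{lem:comaximal} takes a rigid pair $(R, \cP)$ to a rigid pair $(R', \cP)$. The next lemma gives the corresponding statement for splitting.

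\begin{lemma}\label{lem:rigid}
Let $(R, \cP)$ be a rigid pair, and let $r \in R^*$ divide no product of at most $n$ members of $\cP$. If $R'$ is the ring in Lemma~\ref{lem:split} then $(R', \cP \cup \{X_1, \ldots, X_m\})$ is a rigid pair. The hypothesis on $r$ holds whenever $r$ is an atom that is not an associate of a member of $\cP$.
\end{lemma}

\begin{proof}
The members of $\cP \cup \{X_1, \ldots, X_m\}$ are atoms of $R'$ by Lemma~\ref{lem:split}(\ref{item:split-atoms}). A product of at most $n$ of them has the form $cX^\gamma$, where $c$ is a product of at most $n$ members of $\cP$ and the coordinates of $\gamma$ add up to less than $m$. Hence $\gamma \in \Gamma$, and $r$ does not divide $c$. By repeated use of Lemma~\ref{lem:split}(\ref{item:split-divisors}), every factorization of $cX^\gamma$ consists of $\gamma_j$ copies of $X_j$ for each $j$, together with a factorization of $c$ in $R$. The latter is unique.

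For the last assertion, note that $R$ is atomic. An atom dividing such a product $c$ therefore occurs in a factorization of $c$, and so it is an associate of a member of $\cP$.
\end{proof}

\medskip
\subsection{Completion of the Construction}

It remains to iterate the two extensions and examine the union.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $p_1, \ldots, p_m$ be distinct prime numbers. Apply Lemma~\ref{lem:rigid} to the rigid pair $(\zz, \{p_1, \ldots, p_m\})$ and to $r := p_1 \cdots p_m$. This gives a rigid pair $(R_0, \cP_0)$ in which
\begin{equation}\label{eq:long}
    p_1 \cdots p_m = X_1 \cdots X_m,
\end{equation}
all the factors belong to $\cP_0$, and $X_1$ is not an associate of any $p_i$.

We define rigid pairs $(R_j, \cP_j)$ recursively so that each extension $R_j \subseteq R_{j+1}$ is admissible and $\cP_j \subseteq \cP_{j+1}$. The \emph{tasks} of $R_i$ are its atoms and its coprime pairs. They are countable in number. Using an enumeration of $\nn_0 \times \nn_0$, we arrange that each step $j$ handles one task of some $R_i$ with $i \le j$, and that every task of every $R_i$ is handled at some step. Step $j$ is as follows.
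\begin{enumerate}
    \item Suppose that the task is an atom $r$ of $R_i$. If $r$ is an atom of $R_j$ and is not an associate of a member of $\cP_j$ then we split $r$ as in Lemma~\ref{lem:rigid}, using new indeterminates. Otherwise we leave the pair unchanged.
    \item Suppose that the task is a coprime pair $a, b$ of $R_i$. By~(\ref{A2}), it is still coprime in $R_j$. We obtain $R_{j+1}$ from Lemma~\ref{lem:comaximal} and put $\cP_{j+1} := \cP_j$.
\end{enumerate}
Put $R := \bigcup_j R_j$ and $\cP := \bigcup_j \cP_j$. By~(\ref{A1}), divisibility between elements of $R_j$ is the same in $R_j$ as in $R$. In particular, nonunits of $R_j$ remain nonunits in $R$.

\begin{claim}\label{claim:atoms}
The domain $R$ is atomic, and its atoms are the associates of the members of $\cP$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:atoms}]
Each member of $\cP$ is an atom of $R_j$ for all large $j$, so it is an atom of $R$. Since each $R_i$ is atomic, it suffices to show that every atom $r$ of $R_i$ is an associate of a product of members of $\cP$. If $r$ is an atom of every $R_j$ with $j \ge i$ then it was not split at the step that handled it, so it is an associate of a member of $\cP$. Otherwise, consider the first step at which $r$ ceases to be an atom. By Lemmas~\ref{lem:split}(\ref{item:split-atoms}) and~\ref{lem:comaximal}, this step splits an atom that divides $r$. Hence $r$ is an associate of the product of the $m$ members of $\cP$ introduced at that step.
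\end{proof}

\begin{claim}\label{claim:ff}
The domain $R$ is a finite factorization domain.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:ff}]
Let $c \in R_i^*$. Up to associates, only finitely many atoms $r_1, \ldots, r_k$ of the Krull domain $R_i$ divide $c$. By Lemmas~\ref{lem:split}(\ref{item:split-new}) and~\ref{lem:comaximal}, a later step creates new atoms dividing $c$ only when it splits an atom dividing $c$. It then creates at most $m$ of them up to associates, and these belong to $\cP$ and are never split. By induction, the split atom is an associate of some $r_l$, and each $r_l$ is split at most once. An atom of $R$ dividing $c$ is an atom of every $R_j$ that contains it. So there are at most $k(m + 1)$ such atoms up to associates.
\end{proof}

\begin{claim}\label{claim:dvr}
For each nonzero prime ideal $M$ of $R$, the ring $R_M$ is a DVR.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:dvr}]
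Put $M_j := M \cap R_j$, and choose $i$ with $M_i \ne 0$. Suppose that $M_j$ has height at least two for some $j$. Take a nonzero $a \in M_j$, and take $b \in M_j$ outside the finitely many height-one primes of $R_j$ that contain $a$. Then $a, b$ is a task of $R_j$, so $aR + bR = R$, which is impossible. Thus, $V_j := (R_j)_{M_j}$ is a DVR for every $j \ge i$. By~(\ref{A2}), a uniformizer $\pi$ of $V_i$ is a uniformizer of each of these rings. Every nonzero element of $R_M = \bigcup_{j \ge i} V_j$ is therefore a unit times a power of the nonunit $\pi$.
\end{proof}

By Claim~\ref{claim:atoms}, a product of at most $n$ atoms of $R$ is an associate of a product $c$ of at most $n$ members of $\cP$. Any two factorizations of $c$ can be written using members of $\cP$ and units of $R$. They then lie in a single rigid pair $(R_j, \cP_j)$, so they coincide. On the other hand, the two sides of~\eqref{eq:long} remain distinct factorizations of length $n + 1$ in $R$. Together with Claims~\ref{claim:ff} and~\ref{claim:dvr}, this proves the theorem.
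\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\bigskip
\section{Consequences and a Related Question}\label{sec:questions}

\subsection{Krull Domains and Semidomains}

Theorem~\ref{thm:prime} characterizes the principal height-one primes in terms of factorizations, and it produces many factorizations of a common length.

\begin{corollary}\label{cor:many}
Let $R$ be a Krull domain.
\begin{enumerate}
    \item\label{item:principal} A height-one prime $P$ is principal if and only if no element of $P$ has two distinct factorizations of length two.
    \item\label{item:many} If $R$ is not a UFD then, for every $k \in \nn$, some element has at least $2^k$ factorizations of length $2k$.
\end{enumerate}
\end{corollary}

\begin{proof}
(\ref{item:principal}) If $P = \pi R$ then the prime element $\pi$ occurs in every factorization of an element of $P$, and it determines the other atom in a factorization of length two. The converse is Theorem~\ref{thm:prime}.
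\smallskip

(\ref{item:many}) Fix a nonprincipal height-one prime $P$. Apply Theorem~\ref{thm:prime} $k$ times to obtain relations $a_ib_i = c_id_i$, each time letting $\cY$ consist of the height-one primes other than $P$ that contain an atom found earlier. No $b_i$ is an associate of any of the other $4k - 1$ atoms. Hence the $2^k$ ways of choosing one side of each relation give distinct factorizations of $\prod_i a_ib_i$.
\end{proof}

The domain in Theorem~\ref{thm:example} is also a semidomain whose additive monoid is a group. Both of its monoids are thus quasi-$n$-factorial, although it is neither $\nn_0$ nor a UFD. So length-factoriality cannot be replaced by uniqueness at boundedly many lengths in the classification of~\cite{GGP26}.

\medskip
\subsection{Noetherian Domains}

The following case is not covered by our results.

\begin{question}\label{question:noetherian}
Is every quasi-$2$-factorial Noetherian domain a UFD?
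\end{question}

By Theorem~\ref{thm:mori} and Proposition~\ref{prop:semilocal}, a counterexample $R$ would have infinitely many maximal ideals, and $R[1/f]$ would fail to be integrally closed for every $f \in R^*$. The exchange argument does not apply directly to such a domain. Claim~\ref{claim:exchange} uses that a divisor has finitely many partitions, and the analogous statement can fail at a strong prime. For instance, the element $t^2$ of $\rr + t\,\mathbb{C}[[t]]$ has the infinitely many factorizations $(\zeta t)(\zeta^{-1}t)$ with $\zeta \in \mathbb{C}^\times$.

%%%%%%%%%%%%%%%%%%%%%%
\bigskip
\end{document}
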